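\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\wt}{\mathop{\rm wt}\nolimits}
\newcommand{\vpi}{\varpi}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\ol}[1]{\overline{#1}}

\numberwithin{equation}{subsection}

\makeatletter
\renewcommand\section{\@startsection{section}{1}{0pt}
{-3.5ex plus -1ex minus -.2ex}{1.0ex plus .2ex}{\large\bf}}
\renewcommand\subsection{\@startsection{subsection}{2}{0pt}
{2.5ex plus 1ex minus .2ex}{-1em}{\bf}}
\makeatother

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
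\newtheorem{ithm}{Theorem}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\setlength{\baselineskip}{17pt}
\setcounter{section}{-1}

\title{{\Large\bf The Level Zero Path Model \\
as a Limit from Positive Level}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Naito and Sagaki proved that the crystal base of a level zero
fundamental extremal weight module over a quantum affine algebra is
isomorphic to a connected crystal of Lakshmibai--Seshadri paths.
We deduce this theorem, for all affine types at once, from the
highest weight case by means of a limit and a convexity argument.
The embedding theorem of Beck and Nakajima is not needed.
\end{abstract}

\section{Introduction.}
\label{sec:intro}

Let $\Fg$ be an affine Lie algebra with weight lattice $P$.
Two crystals are attached to each $\lambda \in P$. One is the crystal
base $\CB(\lambda)$ of Kashiwara's extremal weight module
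$V(\lambda)$, with its distinguished element $u_{\lambda}$
\cite{Kas1}. The other is Littelmann's crystal $\BB(\lambda)$ of
Lakshmibai--Seshadri paths (LS paths), which contains the straight
line $\pi_{\lambda}(t)=t\lambda$ \cite{L}. We write
$\CB_{0}(\lambda)$ and $\BB_{0}(\lambda)$ for the connected
components of $u_{\lambda}$ and $\pi_{\lambda}$.

For dominant $\lambda$ the two crystals are isomorphic, by a theorem
of Kashiwara \cite{Kas2} and Joseph \cite{J}. This covers every weight
of positive level, since such a weight is conjugate to a dominant one.
It does not cover the level zero fundamental weights $\vpi_{i}$,
$i \in I_{0}$. For these, Naito and Sagaki
\cite[Theorem 1]{NS1} obtained the following result, of which we give
a short proof.

\begin{ithm} \label{ithm:1}
For every $i \in I_{0}$, there is exactly one isomorphism of crystals
$\Phi_{\vpi_{i}}:\CB(\vpi_{i}) \rightarrow \BB_{0}(\vpi_{i})$
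sending $u_{\vpi_{i}}$ to $\pi_{\vpi_{i}}$.
\end{ithm}

The proof in \cite{NS1} has three stages. First, a multiple map
$\CB(\lambda) \rightarrow \CB(m\lambda)$ is constructed, which
requires showing that Kashiwara's similarity map on $\CB(\infty)$
commutes with the $\ast$-operation. Next, this map is composed with
the embedding
$\CB_{0}(m\vpi_{i}) \hookrightarrow \CB(\vpi_{i})^{\otimes m}$,
which comes from the solution by Beck and Nakajima
\cite{B}, \cite{N}, \cite{BN} of a conjecture of Kashiwara. Finally,
each element is split, for suitable $m$, into a tensor product of
extremal elements. The generalizations to semi-infinite LS paths, by
Ishii, Naito and Sagaki \cite{INS} and by Adachi and Koike \cite{AK},
rely on the same multiple maps and on \cite{BN}.

None of these three stages occurs below. Write a level zero weight as
$\lambda=\xi-\eta$ with $\xi$ and $\eta$ dominant. The highest weight
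theory realizes $u_{\lambda}$ as the broken line
$\pi_{\xi} \ast \pi_{-\eta}$, so the problem is to compare this path
with the straight line $\pi_{\lambda}$. For the weight
$N\lambda+\Lambda_{0}$, which has positive level, the same comparison
is given by the Kashiwara--Joseph theorem. We divide by $N$ and let
$N \rightarrow \infty$. It follows that $u_{\lambda}$ and
$\pi_{\lambda}$ are killed by the same monomials in the Kashiwara
operators. A convexity argument then shows that $\pi_{\lambda}$ is the
only path of weight $\lambda$ in $\BB_{0}(\lambda)$. Together these
give the following.

\begin{ithm} \label{ithm:2}
Let $\lambda \in P$ have level zero. There is exactly one strict
morphism of crystals
$\Phi_{\lambda}:\CB_{0}(\lambda) \rightarrow \BB_{0}(\lambda)$
sending $u_{\lambda}$ to $\pi_{\lambda}$, and it is surjective.
It is an isomorphism if and only if $u_{\lambda}$ is the only element
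of weight $\lambda$ in $\CB_{0}(\lambda)$.
\end{ithm}

Theorem~\ref{ithm:1} follows at once, because Kashiwara showed that
$\CB(\vpi_{i})$ is connected and has a single element of weight
$\vpi_{i}$. These two facts come from \cite[\S5]{Kas3}, on which
\cite{NS1} also depends. They are the only results about level zero
modules that we quote, and Theorem~\ref{ithm:2} does not use them.

What we offer is the method; the surjection in Theorem~\ref{ithm:2}
can also be obtained from \cite{INS} and \cite{AK}. Several
ingredients are borrowed. The use of stretching and continuity of
root operators to compare two paths goes back to Littelmann's proof of
his isomorphism theorem for dominant paths \cite{L}. We write the root
operators in the form used by Biane, Bougerol and O'Connell
\cite{BBO}. Level zero crystals were related to crystals of nonzero
level, in a different way, by Kashiwara \cite{Kas4}. The uniqueness of
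the path of weight $\lambda$ can be read off from the description of
the components of $\BB(\lambda)$ by Naito and Sagaki \cite{NS2}, who
also shift paths in the direction of the null root; we prove it
directly.

In \S\ref{sec:prenot} we state the results that we quote.
Two elementary lemmas on crystal operators are proved in
\S\ref{sec:tools}. The limit argument and the convexity argument
occupy \S\ref{sec:pre}, and both theorems are deduced in
\S\ref{sec:main}.

\section{Preliminaries and Notation.}
\label{sec:prenot}

\subsection{Affine Lie algebras.}
\label{subsec:affine}

Let $\Fh$ be the Cartan subalgebra of $\Fg$ (over $\BQ$), $W$ the
Weyl group, and $\alpha_{j}$, $\alpha_{j}^{\vee}$, $j \in I$, the
simple roots and coroots. Put $Q:=\sum_{j}\BZ\alpha_{j}$ and
$Q_{+}:=\sum_{j}\BZ_{\ge 0}\alpha_{j}$. The null root
$\delta \in Q_{+}$ vanishes on every $\alpha_{j}^{\vee}$. The level of
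a weight $\lambda$ is $\lambda(c)$, where
$c=\sum_{j}a_{j}^{\vee}\alpha_{j}^{\vee}$ is the canonical central
element. As usual, $P \subset \Fh^{\ast}$ contains the simple roots
and fundamental weights $\Lambda_{j}$, $j \in I$. Hence every element
of $P$ is a difference of two dominant elements of $P$.

The vertex $0 \in I$ is chosen as in \cite[\S5.2]{Kas3}. For
$i \in I_{0}:=I \setminus \{0\}$, we put
$\vpi_{i}:=\Lambda_{i}-a_{i}^{\vee}\Lambda_{0}$, which has level zero.
The normalization of the $\Lambda_{j}$ modulo $\delta$ plays no role.

We use two standard facts (see \cite[Chapters 4--6]{Kac}). The
$W$-invariant form $(\cdot\,,\,\cdot)$ on $\Fh^{\ast}$ is positive
semidefinite on $Q$, and vanishes there only on multiples of $\delta$.
Every integral weight of positive level is $W$-conjugate to a dominant
weight.

\subsection{Crystal bases of extremal weight modules.}
\label{subsec:crystal}

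All crystals below are normal, in the sense that $\ve_{j}(b)$ and
$\vp_{j}(b)$ are the numbers of times that $e_{j}$ and $f_{j}$ can be
applied to $b$ without giving $\bzero$. A strict morphism is a
weight-preserving map of crystals that commutes with all $e_{j}$ and
$f_{j}$ (where $\bzero \mapsto \bzero$). It automatically preserves
$\ve_{j}$ and $\vp_{j}$.

For $\lambda \in P$, let $\CB(U_{q}(\Fg)a_{\lambda})$ be the crystal
base of the summand $U_{q}(\Fg)a_{\lambda}$ of the modified quantized
enveloping algebra, and $u_{\lambda}$ the element corresponding to
$a_{\lambda}$. The crystal $\CB(\lambda)$ is a union of connected
components of $\CB(U_{q}(\Fg)a_{\lambda})$ and contains $u_{\lambda}$.
If $\lambda$ is dominant (resp.\ antidominant), it is the crystal base
of the irreducible module of highest (resp.\ lowest) weight $\lambda$
\cite[\S8]{Kas1}. The next theorem holds for every symmetrizable
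Kac--Moody algebra.

\begin{thm} \label{thm:general}
{\rm (1)} If $\xi,\,\eta \in P$ are dominant, there is a strict
embedding
$\CB(\xi) \otimes \CB(-\eta) \hookrightarrow
\CB(U_{q}(\Fg)a_{\xi-\eta})$
sending $u_{\xi} \otimes u_{-\eta}$ to $u_{\xi-\eta}$.

\noindent
{\rm (2)} For $\mu \in P$ and $w \in W$, the crystals $\CB(\mu)$ and
$\CB(w\mu)$ are isomorphic.
\end{thm}

Part (1) expresses the construction of $\CB(U_{q}(\Fg)a_{\lambda})$
as the direct limit of the crystals $\CB(\xi) \otimes \CB(-\eta)$ with
$\xi-\eta=\lambda$; see \cite{Lu}, \cite[\S2.1]{Kas1} and
\cite[\S2.7]{Kas4}. For part (2), see \cite[Proposition 8.2.2]{Kas1}
or \cite[\S3.1]{Kas3}.

\begin{thm}[{\cite[Theorem 5.5 and Proposition 5.16]{Kas3}}]
\label{thm:fund}
For $i \in I_{0}$, the crystal $\CB(\vpi_{i})$ is connected, and
$u_{\vpi_{i}}$ is its only element of weight $\vpi_{i}$.
\end{thm}

\subsection{Path models.}
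\label{subsec:path}

Let $\BP$ be the real vector space of continuous maps
$\pi:[0,1] \rightarrow \BR \otimes_{\BQ} \Fh^{\ast}$ with $\pi(0)=0$,
with the topology of uniform convergence. We put
$\pi_{\nu}(t):=t\nu$ for any $\nu \in \BR \otimes_{\BQ} \Fh^{\ast}$,
and $\pi^{\vee}(t):=\pi(1-t)-\pi(1)$. The concatenation
$\pi_{1} \ast \pi_{2}$ equals $\pi_{1}(2t)$ for $t \le 1/2$ and
$\pi_{1}(1)+\pi_{2}(2t-1)$ for $t \ge 1/2$.

For $\pi \in \BP$ and $j \in I$, set
\begin{equation}
H(t):=(\pi(t))(\alpha_{j}^{\vee}), \qquad
R(t):=\min_{[t,1]}H-\min_{[0,1]}H.
\end{equation}
The function $R$ is continuous and nondecreasing, with $R(0)=0$.
For real $a \ge 0$, define maps
$F_{j}^{a},\,E_{j}^{a}:\BP \rightarrow \BP$ by
\begin{equation} \label{eq:F}
(F_{j}^{a}\pi)(t):=\pi(t)-\min\{a,\,R(t)\}\,\alpha_{j}, \qquad
E_{j}^{a}\pi:=\bigl(F_{j}^{a}(\pi^{\vee})\bigr)^{\vee}.
\end{equation}
In this notation, the root operators of \cite[\S1]{L} are
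(cf.\ \cite[\S3.2]{BBO})
\begin{equation} \label{eq:root}
f_{j}\pi=
\begin{cases}
F_{j}^{1}\pi & \text{if } R(1) \ge 1, \\
\bzero & \text{otherwise},
\end{cases}
\qquad
e_{j}\pi=\bigl(f_{j}(\pi^{\vee})\bigr)^{\vee},
\end{equation}
where $\bzero^{\vee}:=\bzero$.

We need the following properties of LS paths of shapes
$\lambda,\,\mu \in P$; see \cite[\S2 and \S4]{L}.

\begin{itemize}
\item[(P1)] A path in $\BB(\lambda)$ is piecewise linear. Its
successive velocities $\nu_{1},\,\dots,\,\nu_{s}$ lie in $W\lambda$
and satisfy $\nu_{k+1}-\nu_{k} \in Q_{+}$. The set $\BB(\lambda)$
contains $\pi_{\lambda}$ and depends only on the orbit $W\lambda$.

\item[(P2)] The sets $\BB(\lambda)$ and $\BB(\lambda) \ast \BB(\mu)$
are normal crystals under the root operators, with $\wt\pi=\pi(1)$.
For each of their elements and each $j \in I$, the numbers $H(1)$ and
$\min H$ are integers. The map
$\pi_{1} \otimes \pi_{2} \mapsto \pi_{1} \ast \pi_{2}$ is an
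isomorphism from $\BB(\lambda) \otimes \BB(\mu)$ onto
$\BB(\lambda) \ast \BB(\mu)$.
\end{itemize}

In \cite{L} and \cite{NS1}, paths are taken modulo reparametrization.
This makes no difference for $\BB(\lambda)$, since no two distinct
elements of $W\lambda$ are positive multiples of each other.

\begin{thm}[{\cite[Theorem 4.1]{Kas2}, \cite[Corollary 6.4.27]{J}}]
\label{thm:KJ}
If $\lambda \in P$ is dominant or antidominant, there is an
isomorphism $\CB(\lambda) \rightarrow \BB(\lambda)$ sending
$u_{\lambda}$ to $\pi_{\lambda}$.
\end{thm}

The antidominant case follows from the dominant one by the duality
$\pi \mapsto \pi^{\vee}$, which exchanges $e_{j}$ and $f_{j}$.

\section{Some Tools for Crystals and Paths.}
\label{sec:tools}

\subsection{Truncated operators.}
\label{subsec:trunc}

A \emph{monomial} is a possibly empty word $X=x_{k} \cdots x_{1}$ in
the letters $e_{j}$, $f_{j}$, $j \in I$. Let $X^{-1}$ be the monomial
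obtained by reversing $X$ and exchanging each $e_{j}$ with $f_{j}$.
For elements $b$, $b^{\prime}$ of a crystal, $Xb=b^{\prime}$ if and
only if $X^{-1}b^{\prime}=b$.

For elements $b$, $b^{\prime}$ of two possibly different crystals, we
write $b \sim b^{\prime}$ if $\wt b=\wt b^{\prime}$ and
\begin{equation}
Xb=\bzero \ \Longleftrightarrow \ Xb^{\prime}=\bzero
\qquad \text{for every monomial $X$.}
\end{equation}
This is an equivalence relation, and $b \sim \Psi(b)$ for every strict
morphism $\Psi$.

For a letter $x$, define the \emph{truncated operator} $\ol{x}$ by
$\ol{x}b:=xb$ if $xb \ne \bzero$, and $\ol{x}b:=b$ otherwise. For a
monomial $X$ as above, put $\ol{X}:=\ol{x}_{k} \cdots \ol{x}_{1}$.

\begin{lem} \label{lem:wt}
We have $b \sim b^{\prime}$ if and only if
$\wt(\ol{X}b)=\wt(\ol{X}b^{\prime})$ for every monomial $X$.
\end{lem}

\begin{proof}
If $b \sim b^{\prime}$, then $\ol{x}b \sim \ol{x}b^{\prime}$ for each
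letter $x$, and so $\ol{X}b \sim \ol{X}b^{\prime}$ for each $X$.
For the converse, note that $Xb \ne \bzero$ exactly when the weight
changes at every step of the sequence
$b,\ \ol{x}_{1}b,\ \ol{x}_{2}\ol{x}_{1}b,\ \dots,\ \ol{X}b$.
\end{proof}

\subsection{Continuity and stretching.}
\label{subsec:stretch}

For a path in one of the crystals of (P2), $R(1)$ is a nonnegative
integer. So if $f_{j}\pi=\bzero$, then $R=0$ and $F_{j}^{1}\pi=\pi$.
The same applies to $\pi^{\vee}$. Hence
\begin{equation} \label{eq:trunc}
\ol{f}_{j}=F_{j}^{1}, \qquad \ol{e}_{j}=E_{j}^{1}
\end{equation}
on these crystals. We use \eqref{eq:trunc} to extend the truncated
operators, and thus each $\ol{X}$, to all of $\BP$.

\begin{lem}[{cf.\ \cite[Lemma 2.4 and \S3]{L}}] \label{lem:stretch}
Let $X=x_{k} \cdots x_{1}$ be a monomial, and put
$X_{N}:=x_{k}^{N} \cdots x_{1}^{N}$ for $N \in \BZ_{>0}$. Then
$\ol{X}:\BP \rightarrow \BP$ is continuous, and
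\begin{equation} \label{eq:stretch}
\ol{X_{N}}(N\pi)=N\,\ol{X}\pi \qquad \text{for all } \pi \in \BP.
\end{equation}
\end{lem}

\begin{proof}
It is enough to treat a single letter, and by duality we may take
$X=f_{j}$. It is clear from \eqref{eq:F} that $F_{j}^{1}$ is
continuous and that $F_{j}^{N}(N\pi)=NF_{j}^{1}\pi$. So we need only
check that $F_{j}^{1}F_{j}^{a}=F_{j}^{a+1}$ for $a \ge 0$.

Let $H^{\prime}=H-2\min\{a,R\}$ and $R^{\prime}$ be the functions
attached to $F_{j}^{a}\pi$. We claim that
$R^{\prime}=\max\{R-a,\,0\}$. Replacing $a$ by $\min\{a,R(1)\}$
changes neither side, so assume that $a \le R(1)$. Put $m:=\min H$,
and let $t_{0}$ be the largest $t$ with $R(t)=a$; then
$H(t_{0})=m+a$. On $[0,t_{0}]$ we have
$H^{\prime}=H-2R \ge m-R \ge m-a$, with equality at $t_{0}$.
On $[t_{0},1]$ we have $H^{\prime}=H-2a$. Therefore
$\min_{[t,1]}H^{\prime}$ equals $m-a$ for $t \le t_{0}$, and
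$m+R(t)-2a$ for $t \ge t_{0}$. This proves the claim. It follows that
$\min\{a,R\}+\min\{1,R^{\prime}\}=\min\{a+1,R\}$, as required.
\end{proof}

\section{Preliminary Results.}
\label{sec:pre}

\subsection{Passage to level zero.}
\label{subsec:limit}

\begin{lem} \label{lem:two}
{\rm (1)} If $\xi,\,\eta \in P$ are dominant, then
$u_{\xi-\eta} \sim \pi_{\xi} \ast \pi_{-\eta}$.

\noindent
{\rm (2)} If $\mu \in P$ has positive level, then
$u_{\mu} \sim \pi_{\mu}$.
\end{lem}

\begin{proof}
(1) By Theorem~\ref{thm:general}\,(1), Theorem~\ref{thm:KJ} and (P2),
in this order,
\begin{equation*}
u_{\xi-\eta} \sim u_{\xi} \otimes u_{-\eta}
\sim \pi_{\xi} \otimes \pi_{-\eta} \sim \pi_{\xi} \ast \pi_{-\eta}.
\end{equation*}

(2) Choose $w \in W$ such that $w\mu$ is dominant. By
Theorem~\ref{thm:general}\,(2), Theorem~\ref{thm:KJ} and (P1), we have
$\CB(\mu) \cong \CB(w\mu) \cong \BB(w\mu)=\BB(\mu)$. The weight $\mu$
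has multiplicity one in the highest weight module $V(w\mu)$, so this
isomorphism sends $u_{\mu}$ to $\pi_{\mu}$.
\end{proof}

\begin{prop} \label{prop:limit}
If $\lambda \in P$ has level zero, then
$u_{\lambda} \sim \pi_{\lambda}$.
\end{prop}

\begin{proof}
Write $\lambda=\xi-\eta$ with $\xi,\,\eta \in P$ dominant. For
$N \in \BZ_{>0}$, the weight $N\lambda+\Lambda_{0}$ has positive
level, and is the difference of the dominant weights
$N\xi+\Lambda_{0}$ and $N\eta$. Both parts of Lemma~\ref{lem:two}
apply to it, and give
\begin{equation*}
\pi_{N\xi+\Lambda_{0}} \ast \pi_{-N\eta}
\ \sim \ u_{N\lambda+\Lambda_{0}}
\ \sim \ \pi_{N\lambda+\Lambda_{0}}.
\end{equation*}
Let $X$ be a monomial. By Lemma~\ref{lem:wt}, the images of these two
paths under $\ol{X_{N}}$ have the same endpoint. Dividing by $N$ and
using \eqref{eq:stretch}, we obtain
\begin{equation*}
\bigl(\ol{X}(\pi_{\xi+\Lambda_{0}/N} \ast \pi_{-\eta})\bigr)(1)
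=\bigl(\ol{X}\pi_{\lambda+\Lambda_{0}/N}\bigr)(1).
\end{equation*}
Let $N \rightarrow \infty$. Since $\ol{X}$ is continuous,
\begin{equation*}
\bigl(\ol{X}(\pi_{\xi} \ast \pi_{-\eta})\bigr)(1)
=\bigl(\ol{X}\pi_{\lambda}\bigr)(1).
\end{equation*}
This holds for every $X$, so
$\pi_{\xi} \ast \pi_{-\eta} \sim \pi_{\lambda}$ by
Lemma~\ref{lem:wt}. Now apply Lemma~\ref{lem:two}\,(1).
\end{proof}

\subsection{Paths of weight $\lambda$.}
\label{subsec:convex}

\begin{prop} \label{prop:convex}
For $\lambda \in P$, the only element of weight $\lambda$ in
$\BB_{0}(\lambda)$ is $\pi_{\lambda}$.
\end{prop}

\begin{proof}
We first show that every $\pi \in \BB(\lambda)$ of weight $\lambda$
has the form
\begin{equation} \label{eq:g}
\pi(t)=t\lambda+g(t)\delta \qquad \text{with } g \le 0.
\end{equation}
Suppose that $\pi$ moves with velocity $\nu_{k} \in W\lambda$ for time
$l_{k}>0$, for $k=1,\,\dots,\,s$ in turn. Then $\sum_{k}l_{k}=1$,
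$\sum_{k}l_{k}\nu_{k}=\lambda$ and
$(\nu_{k},\nu_{k})=(\lambda,\lambda)$, whence
\begin{equation*}
\sum_{k}l_{k}\,(\nu_{k}-\lambda,\,\nu_{k}-\lambda)
=2(\lambda,\lambda)-2\Bigl(\sum_{k}l_{k}\nu_{k},\,\lambda\Bigr)=0.
\end{equation*}
Each $\nu_{k}-\lambda$ lies in $Q$, so each term is nonnegative and
must vanish. Thus $\nu_{k}=\lambda+n_{k}\delta$ for some numbers
$n_{k}$, and $n_{1} \le \cdots \le n_{s}$ by (P1). So
$\pi(t)=t\lambda+g(t)\delta$ with $g$ convex and $g(0)=g(1)=0$, which
gives \eqref{eq:g}.

Now suppose in addition that $\pi=X\pi_{\lambda}$ for a monomial $X$.
Since $\delta(\alpha_{j}^{\vee})=0$, subtracting $g\delta$ from a path
changes none of the functions $H$. By \eqref{eq:F} and
\eqref{eq:root}, it therefore commutes with the root operators. Hence
\begin{equation*}
X^{-1}\pi_{\lambda}=X^{-1}(\pi-g\delta)
=(X^{-1}\pi)-g\delta=\pi_{\lambda}-g\delta.
\end{equation*}
So $\pi_{\lambda}-g\delta$ also belongs to $\BB(\lambda)$, and it has
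weight $\lambda$. Applying \eqref{eq:g} to it gives $-g \le 0$. Thus
$g=0$.
\end{proof}

\section{Main Results.}
\label{sec:main}

\subsection{Comparison for an arbitrary level zero weight.}
\label{subsec:cover}

\begin{proof}[Proof of Theorem~\ref{ithm:2}]
The elements of $\CB_{0}(\lambda)$ are the nonzero $Xu_{\lambda}$, and
those of $\BB_{0}(\lambda)$ are the nonzero $X\pi_{\lambda}$, where
$X$ runs over the monomials. By Proposition~\ref{prop:limit},
$Xu_{\lambda}$ and $X\pi_{\lambda}$ are nonzero for the same $X$, and
they then have the same weight. The only possible definition of
$\Phi_{\lambda}$ is
\begin{equation*}
\Phi_{\lambda}(Xu_{\lambda}):=X\pi_{\lambda}.
\end{equation*}
To see that it is well defined, suppose that
$Xu_{\lambda}=Yu_{\lambda} \ne \bzero$. Then
$Y^{-1}Xu_{\lambda}=u_{\lambda}$, so $Y^{-1}X\pi_{\lambda}$ is nonzero
and has weight $\lambda$. It equals $\pi_{\lambda}$ by
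Proposition~\ref{prop:convex}, and hence
$X\pi_{\lambda}=Y\pi_{\lambda}$. By construction, $\Phi_{\lambda}$ is
a surjective strict morphism.

Assume that $u_{\lambda}$ is the only element of weight $\lambda$ in
$\CB_{0}(\lambda)$. If $X\pi_{\lambda}=Y\pi_{\lambda} \ne \bzero$,
then $Y^{-1}Xu_{\lambda}$ is nonzero and has weight $\lambda$, so it
equals $u_{\lambda}$. Thus $Xu_{\lambda}=Yu_{\lambda}$, and
$\Phi_{\lambda}$ is an isomorphism. Conversely, if $\Phi_{\lambda}$ is
an isomorphism, then $\CB_{0}(\lambda)$ has only one element of weight
$\lambda$, by Proposition~\ref{prop:convex}.
\end{proof}

\subsection{The fundamental weights.}
\label{subsec:isom}

\begin{proof}[Proof of Theorem~\ref{ithm:1}]
By Theorem~\ref{thm:fund}, we have $\CB(\vpi_{i})=\CB_{0}(\vpi_{i})$,
and $u_{\vpi_{i}}$ is the only element of weight $\vpi_{i}$ in this
crystal. Apply Theorem~\ref{ithm:2} with $\lambda=\vpi_{i}$.
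\end{proof}

\begin{rem}
The condition in Theorem~\ref{ithm:2} can fail. In type $A_{2}^{(1)}$
with $\lambda=\vpi_{1}+\vpi_{2}$, the Weyl group orbit of
$u_{\lambda}$ contains distinct elements of equal weight
\cite[Remark 5.10]{Kas3}. As observed in \cite{NS1}, the two crystals
are then not isomorphic.
\end{rem}

{\small
\setlength{\baselineskip}{13pt}
}

\end{document}
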